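\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[boxruled]{algorithm2e}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\Norm}{Norm}
\DeclareMathOperator{\mix}{mix}
\DeclareMathOperator{\maj}{maj}

\title{Private Hypothesis Selection with Approximation Factor Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

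\begin{document}
\maketitle

\begin{abstract}
We give differentially private algorithms for hypothesis selection with the optimal approximation factor. The input is a set of $m$ distributions and samples from an unknown distribution $P$, whose total variation distance to the set is $\OPT$. The best previous private algorithms return a distribution within $3\,\OPT+\alpha$ of $P$ using $O\big(\frac{\log m}{\alpha^2}+\frac{\log m}{\alpha\eps}\big)$ samples. Allowing outputs outside the set, as is necessary, we obtain $(2+\zeta)\OPT+\alpha$ for every constant $\zeta>0$, with the same sample complexity and under pure $\eps$-differential privacy.

We also attain the factor $2$ exactly, and prove that it is polynomially more expensive. For $m\ge\alpha^{-3/2}$ its sample complexity is $\frac{\log m}{\alpha^2}+\frac{\log m}{\alpha^{3/2}\eps}$, up to a constant factor when $\eps=O(\alpha)$ and up to a factor $O(\log^3(1/\alpha))$ in general. Without privacy, the factors $2$ and $3$ have the same sample complexity. Our upper and lower bounds cover every factor between $2$ and $3$.
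\end{abstract}

\section{Introduction}

In \emph{hypothesis selection} we know a set $\cH=\{H_1,\dots,H_m\}$ of distributions and observe samples from an unknown distribution $P$. We want a distribution that describes $P$ almost as well as the best member of $\cH$ does. Writing $\OPT=\min_i\dtv(P,H_i)$, we seek $Q$ with $\dtv(P,Q)\le C\cdot\OPT+\alpha$. More samples reduce the additive error $\alpha$, but they do not reduce the \emph{approximation factor} $C$, which measures the cost of a misspecified model.

Without privacy, the best factors attainable with a sample size independent of the domain are known. The factor is $3$ if $Q$ must belong to $\cH$, it is $3-2/m$ if $Q$ must be a mixture of the hypotheses, and it is $2$ if $Q$ is unrestricted~\cite{Yat85,DL01,CDSS14,BKM19,AACS26}. It was recently shown that $O(\log m/\alpha^2)$ samples suffice for the factor $2$, just as for the factor $3$~\cite{KST26,AAC26}.

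When the samples describe people, we may also require \emph{differential privacy}~\cite{DMNS06}. Bun, Kamath, Steinke, and Wu~\cite{BKSW19} gave an $\eps$-differentially private algorithm that uses
\begin{equation}\label{eq:old}
O\left(\frac{\log m}{\alpha^2}+\frac{\log m}{\alpha\eps}\right)
\end{equation}
samples and, given the promise $\OPT\le\alpha$, has error $(3+\zeta)\alpha$ for any constant $\zeta>0$. Aden-Ali, Ashtiani, and Kamath~\cite{AAK21} removed the promise and obtained $3\,\OPT+\alpha$ with the same number of samples. To our knowledge, no smaller factor has been achieved privately for general classes.

Bun et al.\ asked whether the factor $2$ is compatible with privacy.\footnote{They phrased the question for mixtures. Mixtures cannot achieve it even without privacy~\cite{AACS26}, so we allow arbitrary outputs.} In view of the non-private results, one would hope to achieve it with the sample complexity~\eqref{eq:old}.

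\subsection{Results}

We show that this hope is correct for every fixed factor above $2$ and false for the factor $2$ itself. Throughout, $m\ge2$, $\alpha,\eps\in(0,1]$, $\beta\in(0,1)$, and $\zeta\in[0,1]$. The goal is to output $Q$ such that
\begin{equation}\label{eq:goal}
\dtv(P,Q)\le(2+\zeta)\,\OPT+\alpha .
\end{equation}
The algorithm is told nothing about $\OPT$. The cost of~\eqref{eq:goal} is governed by the quantity
\[
\gamma=\zeta+\sqrt\alpha .
\]

\begin{theorem}\label{thm:first}
For every set $\cH$ of $m$ distributions, there is an $\eps$-differentially private algorithm that takes
\[
n=O\left(\frac1\gamma\left(\frac{\log(m/\beta)}{\alpha^2}+\frac{\log(m/\beta)}{\alpha\eps}\right)\right)
\]
samples from an arbitrary distribution $P$ and satisfies~\eqref{eq:goal} with probability at least $1-\beta$.
\end{theorem}

For constant $\zeta>0$, this lowers the factor of~\cite{BKSW19,AAK21} to $2+\zeta$ within the bound~\eqref{eq:old}. For $\zeta=0$ it gives the optimal factor $2$. A second algorithm removes $1/\gamma$ from the non-private term, at the price of logarithmic factors in $1/\alpha$ alone.

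\begin{theorem}\label{thm:second}
The conclusion of Theorem~\ref{thm:first} also holds with
\[
n=O\left(\log^3\Big(\frac2\alpha\Big)\left(\frac{\log(m/\beta)}{\alpha^2}+\frac{\log(m/\beta)}{\gamma\alpha\eps}\right)\right).
\]
\end{theorem}

In the private term, the factor $1/\gamma$ is necessary.

\begin{theorem}\label{thm:lower}
Let $\alpha\le1/3$ and $m\ge\gamma^{-2}$. There is a set of $m$ distributions on a finite domain such that any $\eps$-differentially private algorithm satisfying~\eqref{eq:goal} with probability at least $9/10$ for every $P$ needs
\[
n=\Omega\left(\frac{\log(4\gamma^2m)}{\gamma\alpha\eps}\right)
\]
samples. For $m\ge\gamma^{-3}$, this is $\Omega\big(\frac{\log m}{\gamma\alpha\eps}\big)$.
\end{theorem}

For $\alpha$ below an absolute constant, $\Omega(\log m/\alpha^2)$ samples are needed even without privacy and with $\OPT=0$ (see~\cite[Section~1.1]{KST26}). Combining the four bounds gives the following.

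\begin{corollary}\label{cor:tight}
Let $\alpha$ be below an absolute constant, $m\ge\gamma^{-3}$, and $\beta=1/10$. The worst-case sample complexity of achieving~\eqref{eq:goal} with $\eps$-differential privacy is
\begin{equation}\label{eq:rate}
\Theta\left(\frac{\log m}{\alpha^2}+\frac{\log m}{(\zeta+\sqrt\alpha)\,\alpha\eps}\right)
\end{equation}
if $\zeta=\Omega(1)$ or $\eps=O(\alpha)$. In all other cases it is at least~\eqref{eq:rate} and at most $O(\log^3(1/\alpha))$ times~\eqref{eq:rate}.
\end{corollary}

We do not know whether the last logarithmic factor can be removed. Our results concern sample complexity: the algorithms enumerate large finite sets and are not computationally efficient.

\subsection{Techniques}

Following Bousquet, Kane, and Moran~\cite{BKM19}, we look for $Q$ that is about as close to the best hypothesis as $P$ is, and then apply the triangle inequality. Because $P$ is nonnegative, this last step has some slack. One extra constraint per hypothesis recovers enough of it to absorb a multiplicative error of order $\sqrt\alpha$. This is why $\zeta$ and $\sqrt\alpha$ appear together.

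A natural way to find $Q$ is to select a violated constraint, correct it, and repeat. One expects multiplicative error $\gamma$ to take about $\gamma^{-2}$ corrections, and composition would charge for each of them. We instead sample the whole sequence of corrections at once. At each point of the domain we keep $K\approx1/\gamma$ numbers, and a correction inserts one number and deletes the smallest or the largest. This process supplies a test function for each correction, and every partial sum of the tests is bounded by $K$. The score of a sequence therefore has sensitivity $O(K/n)$, however long the sequence is. To prove accuracy, we compare the weight of each sequence with the weights of its one-step extensions.

This method relies on privacy to prevent overfitting, which is wasteful when $\eps\gg\alpha$. Our second method uses fresh samples in each of $O(\log(1/\alpha))$ rounds. Each round halves the improvement still available in a potential function. Early rounds consider long sequences but need little accuracy, while late rounds need high accuracy but consider only short sequences.

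For the lower bound, $P$ hides a set of about $\gamma^{-2}$ hypotheses, any one of which could be the best. An accurate output must correlate with most of them, so it reveals about $\gamma^{-2}\log m$ bits. All the distributions involved lie within distance $O(\alpha/\gamma)$ of one another, and a packing argument finishes the proof.

\subsection{Related Work}

The factor $2$ was first achieved for all finite classes in~\cite{BKM19}, and with a nearly optimal sample size in~\cite{BBEKM21}. The optimal sample size is due to Kale, Shaeiri, and Talwar~\cite{KST26} and, independently, Aamand et al.~\cite{AAC26}. These two papers work with unnormalized densities and one-sided distances, and use pointwise quantiles to obtain tests that cancel. We use the same relaxation, and Lemma~\ref{lem:reservoir} can be viewed as a sequential counterpart of their cancellation. Their algorithms are not private. On the private side, Aliakbarpour, Shi, Stevens, and Wang~\cite{ASSW25} achieve the factor $3$ in nearly linear time, with more samples than~\eqref{eq:old}.

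A similar saving over composition was recently obtained for query release under pure differential privacy by Fitzsimons~\cite{Fit26} and Zou~\cite{Zou26}, who privatize a whole run of multiplicative weights at once. Their mechanisms differ from ours, and their bounds depend on the size of the domain.

Our second method draws on several familiar ideas. These are iterative correction against a family of tests~\cite{TTV09,HR10}, the hyperbolic mirror map~\cite{GHS20}, averaging two candidates to control variance~\cite{Aud07}, and regularization that grows in stages~\cite{All18}. Our lower bound combines hidden perturbations, as in the non-private bounds of~\cite{CDSS14,BKM19}, with packing~\cite{HT10}.

\subsection{Organization}

Section~\ref{sec:prelim} fixes notation and standard tools. Sections~\ref{sec:first}, \ref{sec:second}, and~\ref{sec:lower} prove Theorems~\ref{thm:first}, \ref{thm:second}, and~\ref{thm:lower}. Section~\ref{sec:apps} applies the upper bounds to classes with small covers, and Section~\ref{sec:conc} lists open questions.

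\section{Preliminaries}\label{sec:prelim}

Fix finite-valued densities $h_1,\dots,h_m$ for the hypotheses with respect to a common measure on the domain $\cX$. Integrals are taken with respect to this measure, and we identify a nonnegative integrable function with the measure it defines. The distribution $P$ need not have a density. We write $P(f)=\E_{X\sim P}f(X)$, and $\hat P$ denotes the empirical distribution of the dataset $D\in\cX^n$.

\begin{definition}
The \emph{excess} of a finite measure $F$ over a finite measure $G$ is
\[
\ex(F,G)=\sup_{f:\cX\to[0,1]}\big(F(f)-G(f)\big),
\]
where $f$ is measurable. For densities, $\ex(g,z)=\int(g-z)_+$. For two probability distributions, the excess is the total variation distance $\dtv$.
\end{definition}

\begin{definition}[\cite{DMNS06}]
An algorithm $M$ is \emph{$\eps$-differentially private} ($\eps$-DP) if $\Pr[M(D)\in E]\le e^\eps\Pr[M(D')\in E]$ for every event $E$ and all datasets $D,D'$ that differ in one entry.
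\end{definition}

The \emph{sensitivity} of a function of $D$ is its largest change between two such datasets.

\begin{theorem}[Exponential mechanism~\cite{MT07}]\label{thm:em}
Given a finite set $\mathcal R$ of candidates, each with a score of sensitivity at most $\Delta$, there is an $\eps$-DP algorithm that, with probability at least $1-\beta$, returns a candidate whose score is within $2\Delta\ln(|\mathcal R|/\beta)/\eps$ of the best.
\end{theorem}

We use two concentration bounds. The first is a form of the theorem of Dwork et al.~\cite{DFH15} that privacy implies generalization.

\begin{lemma}\label{lem:transfer}
Suppose an $\eps$-DP algorithm with finitely many outputs is run on $D\sim P^n$, and its output determines a function $f:\cX\to[0,1]$. Then $\Pr[P(f)>\hat P(f)+\eps+s]\le e^{-2ns^2}$ for all $s>0$.
\end{lemma}

\begin{proof}
Let $D=(X_1,\dots,X_n)$. Condition on the output $o$ and on $X_1,\dots,X_{j-1}$. The conditional law of $X_j$ has a density with respect to $P$ that is proportional to $x\mapsto\Pr[o\mid X_1,\dots,X_{j-1},X_j=x]$. By privacy, this density is at least $e^{-\eps}$. So the conditional mean of $f(X_j)$ is at least $P(f)-\eps$. Now apply the Azuma--Hoeffding inequality conditionally on $o$.
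\end{proof}

\begin{lemma}\label{lem:bernstein}
Let $\lambda,\ell>0$, and let $\phi$ be a fixed function with $|\lambda\phi|\le1$. With probability at least $1-2e^{-\ell}$,
\[
|\hat P(\phi)-P(\phi)|\le\lambda P(\phi^2)+\frac{\ell}{\lambda n}.
\]
\end{lemma}

\begin{proof}
Since $e^t\le1+t+t^2$ for $|t|\le1$, we have $P(e^{\pm\lambda\phi})\le\exp(\pm\lambda P(\phi)+\lambda^2P(\phi^2))$. Apply Markov's inequality to $e^{\pm\lambda n\hat P(\phi)}$.
\end{proof}

\section{A First Method for Factor Two}\label{sec:first}

In this section we prove Theorem~\ref{thm:first}. From now on we set $\theta=\sqrt\alpha/2$, so that
\begin{equation}\label{eq:theta}
2\theta^2=\alpha/2\qquad\text{and}\qquad\gamma/2\le\zeta+\theta .
\end{equation}

\subsection{Improving on the Triangle Inequality}

Both of our algorithms produce a nonnegative integrable function $z$, and then output the distribution
\[
\Norm(z)=\begin{cases}z/\int z&\text{if }\int z>1,\\ z+(1-\int z)\,h_1&\text{otherwise.}\end{cases}
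\]
For a nonnegative function $g$, let $g^z=g\cdot\one[z<(1-\theta)g]$. This is the restriction of $g$ to the points where it clearly exceeds $z$.

\begin{definition}\label{def:faithful}
The function $z$ is \emph{$\delta$-faithful} to $g$ if
\[
\ex(g,z)\le\ex(g,P)+\delta,\qquad
\ex(g^z,z)\le\ex(g^z,P)+\delta,\qquad
\ex(z,g)\le\ex(P,g)+\delta .
\]
\end{definition}

The first and third conditions alone would give the factor $2$. The second gives slightly more.

\begin{lemma}\label{lem:triangle}
Suppose that $\int g\le1$, that $\ex(g,P)$ and $\ex(P,g)$ are at most $d$, and that $z$ is $\delta$-faithful to $g$. Then
\[
\dtv(P,\Norm(z))\le(2-\theta)d+2\theta^2+\delta .
\]
\end{lemma}

\begin{proof}
Take densities with respect to a measure that also dominates $P$, and let $p$ be the density of $P$. This does not change the measure $g^z$. Let $E=\{z<(1-\theta)g\}$. We claim that at every point
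\[
(p-z)_+\le(p-g)_++(g-z)_+-\theta\,(g-p)_+\one_E .
\]
Outside $E$, or when $p\ge g$, this is the triangle inequality. On $E$, when $0\le p<g$, convexity of $p\mapsto(p-z)_+$ on $[0,g]$ gives
\[
(p-z)_+\le\frac pg(g-z)=(g-z)-\frac{g-z}{g}(g-p)\le(g-z)-\theta(g-p).
\]
This proves the claim. Put $a=\ex(g,z)$. Integrating gives $\ex(P,z)\le d+a-\theta\ex(g^z,P)$. Outside $E$ we have $(g-z)_+\le\theta g$, so $\ex(g^z,P)\ge\ex(g^z,z)-\delta\ge a-\theta-\delta$. Therefore
\begin{equation}\label{eq:exPz}
\ex(P,z)\le d+(1-\theta)a+\theta^2+\theta\delta .
\end{equation}

It remains to normalize. Let $s=(\int z-1)_+$. Then $a+s\le d+\delta$. If $s=0$, this follows from the first condition of faithfulness. If $s>0$, it follows from the third, because $\ex(z,g)=a+\int z-\int g\ge a+s$. In both cases $\Norm(z)\ge z/(1+s)$, so $p-\Norm(z)\le(p-z+sp)/(1+s)$. Write $b=(2-\theta)d+\theta^2+\delta$. By~\eqref{eq:exPz},
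\[
\dtv(P,\Norm(z))\le\frac{\ex(P,z)+s}{1+s}\le\frac{b+\theta s}{1+s}=b+\frac{s(\theta-b)}{1+s}.
\]
Finally $s\le d+\delta\le b$, so $s(\theta-b)\le s(\theta-s)\le\theta^2$.
\end{proof}

\subsection{Reservoirs and Their Tests}

Fix an integer $K\ge1$ and the alphabet $\Sigma=[m]\times\{1,2,3\}$. Each word $y$ over $\Sigma$ defines a function $z_y$ as follows. At every point $x$ we keep a \emph{reservoir} of $K$ numbers, all initially zero, and $z(x)$ is their average. We read $y$ from left to right. Each letter acts at every point $x$:
\begin{itemize}
\item $(i,1)$ inserts $h_i(x)$ and then deletes the smallest number;
\item $(i,2)$ inserts $h_i^z(x)$, for the current $z$, and then deletes the smallest number;
\item $(i,3)$ inserts $h_i(x)$ and then deletes the largest number.
\end{itemize}
The final average is $z_y$. It satisfies $0\le z_y\le\max_ih_i$. We call the first two kinds of step \emph{up steps} and the third kind \emph{down steps}.

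For a word $w$, let $g_t$ be the function inserted at step $t$, and let $z_{t-1}$ be the average just before that step. The \emph{loss} of step $t$ is
\[
\ell_t=\begin{cases}\ex(g_t,z_{t-1})&\text{for an up step,}\\ \ex(z_{t-1},g_t)&\text{for a down step.}\end{cases}
\]
So the losses of the three letters $(i,\cdot)$ are the three left-hand sides in Definition~\ref{def:faithful}, for $g=h_i$. The next lemma bounds the total loss using tests that nearly cancel.

\begin{lemma}\label{lem:reservoir}
For every $w\in\Sigma^T$ there are measurable functions $f_1,\dots,f_T$, depending only on $w$, $K$, and $\cH$, such that:
\begin{enumerate}
\item[(a)] $f_t$ takes values in $[0,1]$ for an up step, and in $[-1,0]$ for a down step;
\item[(b)] $|f_1+\dots+f_t|\le K$ everywhere, for every $t\le T$;
\item[(c)] $\frac K{K+1}\sum_t\ell_t\le\sum_t\int f_tg_t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a point $x$ and drop it from the notation. Treat the $K$ initial zeros and the $T$ inserted numbers as distinct items, and break ties by a fixed ordering of the items. Give each item a \emph{label}. The label is $0$ if the item is deleted in an up step, $1$ if it is deleted in a down step, and $r/(K+1)$ if it is the $r$-th smallest item of the final reservoir. Let $\lambda_t$ be the label of the item inserted at step $t$, and define
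\[
f_t=\lambda_t-\one[\text{step $t$ is a down step}].
\]
The labels are determined by finitely many comparisons, so $f_t$ is measurable. Property (a) is immediate.

For (b), the labels of the items deleted in the first $t$ steps add up to the number of down steps among those steps. Hence $f_1+\dots+f_t$ is the total label of the reservoir after step $t$, minus the total label of the initial reservoir. Both totals lie in $[0,K]$.

For (c), define the potential of a list $a_1\le a_2\le\cdots$ by
\[
\Pi=\sum_{j\le k}\max\{a_j,a_k\}=\sum_r r\,a_r .
\]
Let $R$ be the reservoir before step $t$. Put $L_t=\sum_{a\in R}(g_t-a)_+$ for an up step and $L_t=\sum_{a\in R}(a-g_t)_+$ for a down step. Inserting $g_t$ increases $\Pi$ by $g_t+\sum_{a\in R}\max\{a,g_t\}$. Deleting the smallest item then decreases $\Pi$ by $g_t+\sum_{a\in R}a$, so an up step changes $\Pi$ by $L_t$. Deleting the largest item, of value $v_t$, decreases $\Pi$ by $(K+1)v_t$, so a down step changes $\Pi$ by $L_t-(K+1)(v_t-g_t)$. Since $\Pi$ starts at zero,
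\[
\frac1{K+1}\sum_tL_t=\frac{\Pi_{\mathrm{final}}}{K+1}+\sum_{t\text{ down}}v_t-\sum_{t\text{ down}}g_t .
\]
The first two terms on the right add up to the sum, over all items, of label times value. The initial items have value zero, so the right-hand side equals $\sum_tf_tg_t$. Now integrate over $x$. Jensen's inequality gives $\int L_t\ge K\ell_t$, and (c) follows.
\end{proof}

For $w\in\Sigma^T$ and a distribution $Q$, define the \emph{gain} of step $t$, and the empirical gain of the first $t$ steps, by
\[
\xi_t(w,Q)=\frac K{K+1}\ell_t-\int f_tg_t+Q(f_t),
\qquad
G_t(w)=\sum_{s\le t}\xi_s(w,\hat P).
\]
By (b), each $G_t(w)$ has sensitivity at most $2K/n$. By (b) and (c), $G_T(w)\le K$ on every dataset. By (a),
\begin{equation}\label{eq:gain}
\frac K{K+1}\ell_t\le\xi_t(w,P)+\begin{cases}\ex(g_t,P)&\text{for an up step,}\\ \ex(P,g_t)&\text{for a down step.}\end{cases}
\end{equation}
We therefore want a word after which the next step has small gain.

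\subsection{Selecting a Word}

The test $f_t$ depends on the letters after position $t$. To score a prefix, we take a soft minimum of its gain over all of its completions. We write $w\succeq y$ if $w\in\Sigma^T$ begins with $y$.

\medskip
\begin{algorithm}[H]
\caption{Selecting a word}\label{alg:word}
\textbf{Input}: Dataset $D$, hypotheses $\cH$, parameters $\alpha,\beta,\zeta$.\\
Set $K=\lceil2/\gamma\rceil$, $\kappa=\alpha/20$, $L=\ln(9m^2/\beta)$, $N=L/\kappa$, and $T=\lceil K/\kappa\rceil+1$.\\
For each word $y$ with $0\le|y|\le T$, let
\[
Z(y)=\sum_{w\succeq y}e^{-NG_{|y|}(w)},\qquad W(y)=\frac{e^{-2L|y|}}{Z(y)} .
\]
Sample a word $Y$ with probability proportional to $W(Y)$, and output $\Norm(z_Y)$.
\end{algorithm}
\medskip

We assume for the rest of the section that
\begin{equation}\label{eq:n}
n\ge\frac{8NK}{\min\{\eps,\kappa\}} .
\end{equation}

\begin{lemma}[Privacy]\label{lem:privacy}
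Algorithm~\ref{alg:word} is $\eps$-DP.
\end{lemma}

\begin{proof}
Changing one sample changes each term $e^{-NG_t(w)}$ by a factor of at most $e^{2NK/n}$. The same then holds for $Z(y)$, for $W(y)$, and for $\sum_yW(y)$. So $Y$ is $(4NK/n)$-DP.
\end{proof}

\begin{lemma}[Utility]\label{lem:utility}
Fix $i$ with $\dtv(P,H_i)=\OPT$. With probability at least $1-\beta$, the function $z_Y$ is $\delta$-faithful to $h_i$ for $\delta=\OPT/K+10\kappa$.
\end{lemma}

\begin{proof}
We first show that $Y$ can usually be extended. The empty word has weight $|\Sigma|^{-T}$. Since $G_T\le K$, each of the $|\Sigma|^T$ words of length $T$ has weight at most $e^{-2LT+NK}$. As $|\Sigma|^2\le e^L$,
\[
\Pr[|Y|=T]\le|\Sigma|^{2T}e^{-2LT+NK}\le e^{-LT+LK/\kappa}\le e^{-L}.
\]

Next, fix a letter $a$ and consider the following experiment, which is used only in the analysis. If $Y=y$ has length $t<T$, draw $w\succeq ya$ with probability $e^{-NG_{t+1}(w)}/Z(ya)$, and let $\hat\xi=\xi_{t+1}(w,\hat P)$. For every fixed dataset,
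\[
\E\big[e^{N\hat\xi}\mid Y=y\big]=\frac{\sum_{w\succeq ya}e^{-NG_t(w)}}{Z(ya)}\le\frac{Z(y)}{Z(ya)}=e^{2L}\,\frac{W(ya)}{W(y)} .
\]
Multiply by $\Pr[Y=y]$ and sum over $y$. The map $y\mapsto ya$ is injective, so
\[
\E\big[e^{N\hat\xi}\,\one[|Y|<T]\big]\le e^{2L}.
\]
By Markov's inequality, the probability that $|Y|<T$ and $\hat\xi>3\kappa$ is at most $e^{-L}$.

We now pass from $\hat P$ to $P$. As in Lemma~\ref{lem:privacy}, the pair $(Y,w)$ is $(8NK/n)$-DP, and so it is $\kappa$-DP by~\eqref{eq:n}. This pair determines the test $f_{t+1}$. Apply Lemma~\ref{lem:transfer} with $s=\kappa$ to $f_{t+1}$ for an up step, or to $1+f_{t+1}$ for a down step. (If $|Y|=T$, use the zero function.) Except with probability $e^{-2n\kappa^2}\le e^{-L}$, we get $\xi_{t+1}(w,P)\le\hat\xi+2\kappa$.

Run this experiment for each of the letters $(i,1)$, $(i,2)$, and $(i,3)$. Except with probability $7e^{-L}\le\beta$, we have $|Y|<T$ and all three gains under $P$ are at most $5\kappa$. For any one of these letters, let $\ell$ be its loss after $Y$ and let $e^*$ be the excess on the right of~\eqref{eq:gain}. Neither depends on the completion $w$, and $e^*\le\OPT$. Thus
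\[
\ell\le(1+1/K)(e^*+5\kappa)\le e^*+\OPT/K+10\kappa .
\]
These are the three conditions of Definition~\ref{def:faithful}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:first}]
The sample size~\eqref{eq:n} is of the stated order, and privacy is Lemma~\ref{lem:privacy}. By Lemmas~\ref{lem:utility} and~\ref{lem:triangle}, with probability at least $1-\beta$ the error is at most
\[
(2-\theta+1/K)\,\OPT+2\theta^2+10\kappa .
\]
Since $1/K\le\gamma/2$ and $10\kappa=\alpha/2$, this is at most $(2+\zeta)\OPT+\alpha$ by~\eqref{eq:theta}.
\end{proof}

\section{A Refined Method for Factor Two}\label{sec:second}

In this section we prove Theorem~\ref{thm:second}. We first truncate the hypotheses so that a single function of moderate mass dominates all of them. We then define a potential whose approximate local maxima are faithful to the truncated hypotheses, and find such a point in a few rounds.

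\subsection{Truncating the Hypotheses}

\begin{lemma}\label{lem:envelope}
Let $u$ be a known probability density, $k\ge1$ an integer, and $\kappa\in(0,1)$. There is an $\eps$-DP algorithm that uses $O\big(\frac{k\log(m/\beta)}{\kappa\eps}\big)$ samples and outputs a function $\mu\ge0$ with $0<\int\mu\le k^2/\kappa$. With probability at least $1-\beta$, for all $i$,
\[
\ex(P,\min\{h_i,\mu\})\le\dtv(P,H_i)+\frac{4\,\dtv(P,u)}k+11\kappa .
\]
\end{lemma}

\begin{proof}
For a word $y$ over $[m]$, let $\mu_y=\frac k\kappa\max\{u,h_{y_1},\dots,h_{y_{|y|}}\}$. For $w\in[m]^k$ and $t\in[k]$, write $w_{<t}=w_1\cdots w_{t-1}$ and define
\[
B_t^w=\{h_{w_t}>\mu_{w_{<t}}\},\qquad A_t^w=B_t^w\setminus\bigcup_{s>t}B_s^w .
\]
Let $\cA$ be the family of all the sets $A_t^w$, so that $|\cA|\le km^k$. Run the exponential mechanism on the fewer than $m^k$ words with $|y|<k$ to minimize the score
\[
S(y)=\max_{i}\min_{A\in\cA}\Big(\hat P(A)+\int_{\cX\setminus A}(h_i-\mu_y)_+\Big),
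\]
and output $\mu=\mu_y$. The score has sensitivity at most $1/n$, and the bounds on $\int\mu$ are immediate. By Theorem~\ref{thm:em} and Lemma~\ref{lem:bernstein} with $\lambda=1/2$, the stated sample size ensures the following with probability at least $1-\beta$. The selected word has score within $\kappa$ of the minimum, and every $A\in\cA$ satisfies $\hat P(A)\le2P(A)+\kappa$ and $P(A)\le2\hat P(A)+\kappa$.

We show that some word has a small score. Write $r=\dtv(P,u)$. Build $w\in[m]^k$ by letting $w_t$ be an index attaining the maximum in $S(w_{<t})$. The function $(h_{w_t}-\mu_{w_{<t}})_+$ vanishes outside $B_t^w$. At each point of $B_t^w\setminus A_t^w$ we have $h_{w_t}<\frac\kappa kh_{w_s}$ for some $s>t$. So the integral of this function outside $A_t^w$ is at most $\kappa$, and
\[
S(w_{<t})\le\hat P(A_t^w)+\kappa\le2P(A_t^w)+2\kappa .
\]
The sets $A_1^w,\dots,A_k^w$ are disjoint. Each has $u$-measure at most $\kappa/k$, because $u<\frac\kappa kh_{w_t}$ on $B_t^w$. Hence $\sum_tP(A_t^w)\le r+\kappa$, and some $t$ has $S(w_{<t})\le2r/k+4\kappa$.

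The selected word therefore has score at most $2r/k+5\kappa$. So for each $i$ there is $A\in\cA$ with
\[
P(A)+\int_{\cX\setminus A}(h_i-\mu)_+\le4r/k+11\kappa .
\]
For any $f:\cX\to[0,1]$, splitting the domain into $A$ and its complement gives
\[
P(f)-\int f\min\{h_i,\mu\}\le P(A)+\dtv(P,H_i)+\int_{\cX\setminus A}(h_i-\mu)_+ .
\]
The lemma follows from the last two displays.
\end{proof}

\subsection{A Potential and Its Moves}

Fix the parameters
\[
\kappa=\frac\alpha{160},\qquad\sigma=\frac\gamma{160},\qquad k=\lceil1/\sigma\rceil,\qquad\rho=\frac\kappa\sigma,\qquad\tau=\sigma\kappa,
\]
\[
B=1+\operatorname{arcsinh}\frac{2k^2}{\kappa\rho},\qquad
\eta=\min\Big\{\frac\rho{32},\frac1{4B^2}\Big\},\qquad
J=\Big\lceil\log_2\frac{2B}\tau\Big\rceil .
\]
Since $\sqrt\alpha\le\gamma\le2$, we have $\alpha/2\le\rho\le\sqrt\alpha$, and $B$ and $J$ are $O(\log(2/\alpha))$. It follows that $\rho B^2=O(1)$, so $\eta=\Omega(\rho)$.

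Let $u$ and $\mu$ be as in Lemma~\ref{lem:envelope}. In this section $g_i=\min\{h_i,\mu\}$, and $\nu$ is the probability density $\frac12(u+\mu/\int\mu)$. A \emph{state} is a measurable function $\psi:\cX\to[-B,B]$. Each state has a real-valued estimate and a potential,
\[
z_\psi=u+\rho\nu\sinh\psi,\qquad
\Psi(\psi)=P(\psi)-\int\big(u\psi+\rho\nu\cosh\psi\big).
\]
At the state $\psi$, the letters $(i,1),(i,2),(i,3)\in\Sigma$ have the respective tests
\[
\one[z_\psi<g_i],\qquad\one[z_\psi<(1-\theta)g_i],\qquad-\one[z_\psi>g_i].
\]
We use two kinds of move. The first adds a multiple of a test.

\begin{lemma}\label{lem:step}
If $f$ is the test of a letter at the state $\psi$, then $\psi+\sigma f$ is a state, and
\[
\Psi(\psi+\sigma f)-\Psi(\psi)\ge\sigma\Big(P(f)-\int fz_\psi\Big)-\sigma^2\big(\rho+\|z_\psi-u\|_1\big).
\]
\end{lemma}

\begin{proof}
Where $\psi\ge B-1$, we have $z_\psi\ge2k^2\nu/\kappa\ge\mu\ge g_i$, so $f\le0$. Where $\psi\le1-B$, we have $z_\psi\le u-2\nu\le0$, so $f\ge0$. As $\sigma\le1$, the function $\psi+\sigma f$ is a state. For $|s|\le1$, the bound $e^{\pm s}\le1\pm s+s^2$ gives $\cosh(\psi+s)\le(1+s^2)\cosh\psi+s\sinh\psi$. Apply this with $s=\sigma f$, and use $\rho\nu\cosh\psi\le\rho\nu+|z_\psi-u|$.
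\end{proof}

The second move is a perturbed average. It will let us bound variances under $P$ in terms of the potential. Define
\[
\mix(\psi,\psi')=\frac{\psi+\psi'}2+\eta(\psi'-\psi)^2 .
\]

\begin{lemma}\label{lem:mix}
If $\psi$ and $\psi'$ are states, then so is $\mix(\psi,\psi')$, and
\[
\Psi(\mix(\psi,\psi'))\ge\frac{\Psi(\psi)+\Psi(\psi')}2+\eta P\big((\psi'-\psi)^2\big).
\]
\end{lemma}

\begin{proof}
Let $c=(\psi+\psi')/2$ and $\phi=\psi'-\psi$. Since $|\phi|\le2B$, we have $\eta\phi^2\le\min\{1,|\phi|/2\}$. So $c+\eta\phi^2$ lies between $\psi$ and $\psi'$, and is a state. The left-hand side of the inequality minus its right-hand side equals
\[
\rho\int\nu\big(\cosh c\,\cosh(\phi/2)-\cosh(c+\eta\phi^2)\big)-\eta\int u\phi^2 .
\]
We have $\cosh(\phi/2)\ge1+\phi^2/8$ and $\cosh(c+\eta\phi^2)\le e^{\eta\phi^2}\cosh c\le(1+\phi^2/16)\cosh c$. So the first term is at least $\frac\rho{16}\int\nu\phi^2$. This is at least $\eta\int u\phi^2$, because $u\le2\nu$.
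\end{proof}

A \emph{program} is a word over $\Sigma$ and the two symbols $\langle$ and $\rangle$, with balanced brackets. Programs act on states from left to right, and $\psi\cdot V$ denotes the result of running $V$ from $\psi$. A letter sends $\psi$ to $\psi+\sigma f$, where $f$ is its test at $\psi$. A bracketed program $\langle V\rangle$ sends $\psi$ to $\mix(\psi,\psi\cdot V)$. The length $|V|$ counts letters and brackets, so there are at most $(3m+3)^s$ programs of length at most $s$.

\subsection{Selection in Rounds}

For $0\le j\le J$, define
\[
\Phi_j(\psi)=\sup_V\Big(\Psi(\psi\cdot V)-\Psi(\psi)-\frac{j\tau}J|V|\Big).
\]
This is the largest improvement available from $\psi$ when each symbol costs $j\tau/J$. Raising the cost slightly rules out long programs, and this lets us halve the available improvement.

\begin{lemma}\label{lem:round}
Let $0\le j<J$, $R\ge\tau$, and a state $\psi$ be given. There is an $\eps$-DP algorithm that uses
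\[
O\left(\log^2\Big(\frac2\alpha\Big)\left(\frac{\log(m/\beta)}{\alpha^2}+\frac{\log(m/\beta)}{\gamma\alpha\eps}\right)\right)
\]
samples and outputs a state $\psi'$. If $\Phi_j(\psi)\le R$, then $\Phi_{j+1}(\psi')\le R/2$ with probability at least $1-\beta/J$.
\end{lemma}

\begin{proof}
For a program $V$, put $\phi_V=\psi\cdot V-\psi$ and
\[
F(V)=\Psi(\psi\cdot V)-\Psi(\psi)-\frac{(j+1)\tau}J|V|,
\qquad
\hat F(V)=F(V)+\hat P(\phi_V)-P(\phi_V).
\]
The terms involving $P$ cancel in $\hat F$, so it can be computed from the data. It has sensitivity at most $4B/n$. Let $\cV$ be the set of programs of length at most $JR/\tau$. The algorithm selects $\hat V\in\cV$ by the exponential mechanism with score $\hat F$, and outputs $\psi'=\psi\cdot\hat V$.

Suppose that $\Phi_j(\psi)\le R$. Then $F(V)\le R-\tau|V|/J$, which is negative outside $\cV$. The empty program has $F=0$. So the maximum of $F$ over all programs is nonnegative and is attained at some $V^*\in\cV$. Write $\Delta(V)=F(V^*)-F(V)$. Concatenating programs gives
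\[
\Phi_{j+1}(\psi')=\sup_V\big(F(\hat VV)-F(\hat V)\big)\le\Delta(\hat V).
\]
It therefore suffices to prove $\Delta(\hat V)\le R/2$.

For $V\in\cV$, apply Lemma~\ref{lem:mix}, and then apply the hypothesis $\Phi_j(\psi)\le R$ to $\langle V\rangle$:
\begin{align*}
\eta P(\phi_V^2)&\le\big(\Psi(\psi\cdot\langle V\rangle)-\Psi(\psi)\big)-\tfrac12\big(\Psi(\psi\cdot V)-\Psi(\psi)\big)\\
&\le R+\frac{j\tau}J(|V|+2)-\tfrac12F(V)\;\le\;3JR+\tfrac12\Delta(V).
\end{align*}
Let $\lambda=\eta/(96J)$ and $\ell=\ln(4J|\cV|/\beta)$, and take
\[
n\ge\frac{\ell}{R}\Big(\frac{32}\lambda+\frac{64B}\eps\Big).
\]
We have $|\lambda\phi_V|\le1$. By Lemma~\ref{lem:bernstein} and a union bound, except with probability $\beta/(2J)$,
\[
|\hat F(V)-F(V)|\le\frac R{16}+\frac{\Delta(V)}2\qquad\text{for all }V\in\cV .
\]
By Theorem~\ref{thm:em}, except with probability $\beta/(2J)$, we have $\hat F(\hat V)\ge\hat F(V^*)-R/8$. Since $\Delta(V^*)=0$, these bounds give $\Delta(\hat V)\le R/4+\Delta(\hat V)/2$, as required.

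Finally, $R\ge\tau$ implies $\ell/R=O(J\log(m/\beta)/\tau)$. Also $1/\lambda=O(J/\rho)$, $\tau\rho=\kappa^2$, and $\tau=\Theta(\gamma\alpha)$. These give the stated sample size.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:second}]
The algorithm uses a fresh batch of samples for each of the following calls.
\begin{enumerate}
\item Apply Theorem~\ref{thm:first} with $\zeta=1$ to obtain a density $u$.
\item Apply Lemma~\ref{lem:envelope} to obtain $\mu$.
\item Start from $\psi_0=0$. For $j=0,\dots,J-1$, apply Lemma~\ref{lem:round} to $\psi_j$ with $R=2^{J-j}\tau$ to obtain $\psi_{j+1}$.
\end{enumerate}
With $z=z_{\psi_J}$, it outputs $\Norm(z_+)$. Each sample enters a single call, which is $\eps$-DP for any fixed outputs of the earlier calls. So the whole algorithm is $\eps$-DP. The batch sizes add up to the stated bound. All calls succeed except with probability $3\beta$, and we rescale $\beta$. Assume that they succeed.

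Every state satisfies $\Psi(\psi)-\Psi(0)\le P(\psi)-\int u\psi\le2B$, so $\Phi_0(\psi_0)\le2^J\tau$. By induction, $\Phi_J(\psi_J)\le\tau$. In particular, no single letter raises the potential by more than $2\tau$. By Lemma~\ref{lem:step}, every test $f$ at $\psi_J$ satisfies
\begin{equation}\label{eq:tests}
P(f)-\int fz\le\delta,\qquad\text{where }\delta=3\kappa+\sigma\|z-u\|_1 .
\end{equation}

Let $H_i$ be a closest hypothesis to $P$, and let $g=g_i$. We check that $z_+$ is $\delta$-faithful to $g$. If $f$ is the test of $(i,1)$ or $(i,2)$, then~\eqref{eq:tests} gives
\[
\int f(g-z)\le\int fg-P(f)+\delta\le\ex(fg,P)+\delta .
\]
For $(i,1)$, this implies $\int(g-z)_+\le\ex(g,P)+\delta$, and hence the first condition. For $(i,2)$, we have $fg=g^{z_+}$ and $\ex(fg,z_+)\le\int f(g-z)$, which gives the second. For $(i,3)$, let $A=\{z>g\}$. Then~\eqref{eq:tests} gives $\int(z-g)_+\le P(A)-\int_Ag+\delta\le\ex(P,g)+\delta$, which is the third.

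It remains to bound $\delta$. Let $r=\dtv(P,u)\le3\,\OPT+\alpha$ and $d=\OPT+4\sigma r+11\kappa$. We have $\ex(g,P)\le d$ because $g\le h_i$, and $\ex(P,g)\le d$ by Lemma~\ref{lem:envelope}. The bounds above give $\|z-g\|_1\le2d+2\delta$, and the triangle inequality through $P$ gives $\|g-u\|_1\le2d+2r$. Hence $\delta\le3\kappa+\sigma(4d+2r+2\delta)$. Since $\sigma\le1/80$,
\[
\delta\le6\kappa+8\sigma d+4\sigma r .
\]
Put $s=\sigma\,\OPT+\kappa$. Then $\sigma r\le3s$, so $d\le\OPT+23s$ and $\sigma d\le2s$. It follows that $\delta\le34s$. By Lemma~\ref{lem:triangle} and~\eqref{eq:theta}, the error is at most
\[
(2-\theta)\OPT+2\theta^2+80s=(2-\theta+\gamma/2)\,\OPT+\alpha\le(2+\zeta)\OPT+\alpha .\qedhere
\]
\end{proof}

\section{Packings and the Lower Bound}\label{sec:lower}

In this section we prove Theorem~\ref{thm:lower}. We use group privacy in the following coupling form (compare~\cite{ASZ18}).

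\begin{lemma}\label{lem:group}
If $M$ is $\eps$-DP and $\dtv(P,P')\le r$, then for every event $E$,
\[
\Pr_{D'\sim P'^n}[M(D')\in E]\ge e^{-10\eps nr}\Big(\Pr_{D\sim P^n}[M(D)\in E]-\frac1{10}\Big).
\]
\end{lemma}

\begin{proof}
Couple $D$ and $D'$ so that each entry differs with probability at most $r$. By Markov's inequality, they differ in more than $10nr$ entries with probability at most $1/10$. Otherwise, apply the definition of privacy once for each differing entry.
\end{proof}

\subsection{The Construction}

Assume for now that $\gamma\le1/30$. Then $\alpha/\gamma\le\gamma\le1/30$, so we can choose an integer $b\ge2$ such that
\[
d=\frac1{2b-1}\in\Big[\frac\alpha\gamma,\frac{2\alpha}\gamma\Big].
\]
Note that $(1+d)/b=2d$, $d\le2\gamma$, and $\alpha\le\gamma d$. Let $k$ be the largest odd integer that is at most $1/(800\gamma^2)$. Then $k=\Theta(\gamma^{-2})$ and $1\le k\le m$.

The domain is $[N]\times\{\pm1\}^m\times[b]$, where $N$ is large, and its points are written $(j,x,r)$. Densities are taken with respect to the uniform distribution $U$. The hypotheses are
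\[
h_i=1+dx_i .
\]
For a set $S\subseteq[m]$ of size $k$, let $\maj_S(x)$ be the majority of the coordinates in $S$, and let $P_S$ have density $1+d\maj_S(x)$. Then $\dtv(P_S,U)=d/2$. For $i\in S$, the correlation of $x_i$ with the majority is
\[
c=U(x_i\maj_S)=2^{-(k-1)}\binom{k-1}{(k-1)/2}\ge\frac1{\sqrt{2k}}\ge20\gamma .
\]

We write $P_S$ as an average of distributions that agree with $H_i$ at most points. For $i\in S$ and $\omega\in[b]^N$, let $P_{S,i,\omega}$ have density
\[
p(j,x,r)=\begin{cases}1-x_i&\text{if }x_i\ne\maj_S(x)\text{ and }r=\omega_j,\\ 1+dx_i&\text{otherwise.}\end{cases}
\]
Averaging $p$ over $r$, or over $\omega_j$, gives $1+d\maj_S(x)$. So $p$ is a probability density under which $j$ is uniform. Under $U$, the event $x_i\ne\maj_S(x)$ has probability $(1-c)/2$, and therefore
\begin{equation}\label{eq:opt}
\dtv(P_{S,i,\omega},H_i)=\frac12\cdot\frac{1-c}2\cdot\frac{1+d}b=\frac{d(1-c)}2 .
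\end{equation}

For a distribution $Q$ with density $q$, let $t$ be the function $q-1$ clipped to $[-d,d]$. Define the \emph{list} of $Q$ by
\[
\cL(Q)=\{i\in[m]:U(tx_i)\ge8\gamma d\}.
\]
The functions $x_i$ are orthonormal and $U(t^2)\le d^2$. By Bessel's inequality, $|\cL(Q)|\le1/(64\gamma^2)$.

\begin{lemma}\label{lem:far}
If $i\in S\setminus\cL(Q)$ and $\omega$ is uniform, then
\[
\E_\omega\,\dtv(P_{S,i,\omega},Q)\ge(2+\zeta)\frac{d(1-c)}2+\alpha+\frac{\gamma d}2 .
\]
\end{lemma}

\begin{proof}
At a point with $x_i=\maj_S(x)$, we have $|p-q|\ge d-tx_i$. At any other point, writing $s=q-1$,
\[
\E_\omega|p-q|=\Big(1-\frac1b\Big)|s-dx_i|+\frac1b|s+x_i| .
\]
This is convex in $s$, and it is minimized at $s=dx_i$ because $b\ge2$. So replacing $s$ by $t$ does not increase it, and
\[
\E_\omega|p-q|\ge d-tx_i+\frac{1-d+2tx_i}b\ge d-tx_i+2d-8d^2 .
\]
Averaging over the domain gives
\[
\E_\omega\,\dtv(P_{S,i,\omega},Q)\ge d(1-c)+\tfrac12\big(cd-U(tx_i)-4d^2\big)\ge d(1-c)+2\gamma d,
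\]
where we used $c\ge20\gamma$, $U(tx_i)<8\gamma d$, and $d\le2\gamma$. The claim follows from $\zeta\le\gamma$ and $\alpha\le\gamma d$.
\end{proof}

\subsection{The Packing Argument}

The algorithm sees almost nothing of $\omega$, so it must put most of $S$ on its list.

\begin{lemma}\label{lem:list}
For every $n_0$, the following holds once $N$ is large enough. Let $M$ be any algorithm that uses $n\le n_0$ samples and satisfies~\eqref{eq:goal} with probability at least $9/10$ for every $P$. Then for every $S$,
\[
\Pr_{D\sim P_S^n}\big[|S\cap\cL(M(D))|\ge k/2\big]\ge3/5 .
\]
\end{lemma}

\begin{proof}
Fix $i\in S$ and write $P_\omega=P_{S,i,\omega}$. Draw $\omega$ uniformly, draw $D\sim P_\omega^n$, and let $Q=M(D)$. Obtain $\omega'$ from $\omega$ by redrawing $\omega_j$ for every $j$ that occurs in $D$. Given $(D,Q)$, the other coordinates of $\omega$ are still independent and uniform. So $\omega'$ is uniform and independent of $Q$.

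Changing one coordinate of $\omega$ moves $P_\omega$ by at most $1/N$ in total variation distance. Hence $\dtv(P_\omega,P_{\omega'})\le n_0/N$. By McDiarmid's inequality, $\dtv(P_{\omega'},Q)$ is within $N^{-1/3}$ of its mean given $Q$, except with probability $2e^{-2N^{1/3}}$. Take $N$ so large that $n_0/N+N^{-1/3}<\gamma d/2$. Outside the exceptional event, Lemma~\ref{lem:far} and~\eqref{eq:opt} show that $i\notin\cL(Q)$ forces $Q$ to violate~\eqref{eq:goal} for $P_\omega$. So $\Pr[i\in\cL(Q)]\ge9/10-2e^{-2N^{1/3}}$.

The first coordinates of the samples are independent and uniform, both in this experiment and under $P_S^n$. Conditioned on these coordinates being distinct, the two laws of $D$ coincide. The laws are thus within $n_0^2/N$ in total variation distance. For large $N$, we conclude that $i\in\cL(M(D))$ with probability at least $4/5$ when $D\sim P_S^n$. This holds for every $i\in S$, so $\E|S\setminus\cL(M(D))|\le k/5$. Markov's inequality completes the proof.
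\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Suppose first that $\gamma\le1/30$. Let
\[
n_0=\frac{k\ln(4\gamma^2m)}{10\eps d}=\Theta\left(\frac{\log(4\gamma^2m)}{\gamma\alpha\eps}\right),
\]
and choose $N$ as in Lemma~\ref{lem:list}. Let $M$ be an accurate $\eps$-DP algorithm that uses $n\le n_0$ samples. By Lemmas~\ref{lem:list} and~\ref{lem:group}, for every $S$,
\[
\Pr_{D\sim U^n}\big[|S\cap\cL(M(D))|\ge k/2\big]\ge\tfrac12e^{-5\eps nd}.
\]
On the other hand, fix a list $\cL$ and draw the $k$ elements of $S$ uniformly without replacement. A union bound over the sets of $\lceil k/2\rceil$ draws gives
\[
\Pr_S\big[|S\cap\cL|\ge k/2\big]\le2^k(|\cL|/m)^{k/2}\le(16\gamma^2m)^{-k/2}\le\tfrac12(4\gamma^2m)^{-k/2}.
\]
Averaging the first bound over $S$ and comparing yields $5\eps nd\ge\frac k2\ln(4\gamma^2m)$. That is, $n\ge n_0$.

If $\gamma>1/30$, it suffices to prove $n=\Omega(\log m/(\alpha\eps))$. On the domain $\{0,\dots,m\}$, let $H_i$ put mass $3\alpha$ on $i$ and the rest on $0$. The balls of radius $\alpha$ around the $H_i$ are disjoint. When $P=H_i$, the output lies in the $i$-th ball with probability at least $9/10$. Apply Lemma~\ref{lem:group} with $P'$ the point mass at $0$, and sum over the balls. This gives $\frac45me^{-30\eps n\alpha}\le1$, as required.
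\end{proof}

\section{Applications to Distribution Learning}\label{sec:apps}

As in~\cite{BKSW19}, a selection algorithm turns a cover into a learner. A finite set $\mathcal C$ is an \emph{$\alpha$-cover} of a class $\mathcal F$ of distributions if every member of $\mathcal F$ is within total variation distance $\alpha$ of a member of $\mathcal C$.

\begin{corollary}\label{cor:cover}
Suppose $\mathcal F$ has an $\alpha$-cover of size $m$. With the sample size of either Theorem~\ref{thm:first} or Theorem~\ref{thm:second}, an $\eps$-DP algorithm outputs $Q$ such that, with probability at least $1-\beta$,
\[
\dtv(P,Q)\le(2+\zeta)\inf_{F\in\mathcal F}\dtv(P,F)+4\alpha .
\]
\end{corollary}

\begin{proof}
Run the algorithm on the cover, for which $\OPT\le\inf_F\dtv(P,F)+\alpha$.
\end{proof}

For example, product distributions on $\{0,1\}^d$ have $\alpha$-covers of size $O(d/\alpha)^d$, and Gaussians with identity covariance and mean of norm at most $R$, for $R\ge1$, have $\alpha$-covers of size $O(dR/\alpha)^d$~\cite[Section~6]{BKSW19}. Both classes can therefore be learned under pure differential privacy with factor $2+\zeta$ from $\tilde O\big(\frac d{\alpha^2}+\frac d{\gamma\alpha\eps}\big)$ samples, for constant $\beta$. Here $\tilde O$ hides logarithms of $d$, $R$, and $1/\alpha$. The output need not belong to the class.

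\section{Conclusions}\label{sec:conc}

Pure differential privacy is compatible with the optimal approximation factor for hypothesis selection. Every fixed factor in $(2,3]$ has the same sample complexity up to constants, while the factor $2$ multiplies the cost of privacy by about $\alpha^{-1/2}$. Three questions remain.
\begin{enumerate}
\item Is~\eqref{eq:rate} exact in all regimes? For $\zeta=0$ and $\eps\gg\alpha$, our bounds differ by a factor of order $\min\{\eps/\alpha,\log^3(1/\alpha)\}$.
\item Algorithm~\ref{alg:word} enumerates $m^{O(1/(\gamma\alpha))}$ words. Can its guarantee be achieved in time nearly linear in $m$, as is possible without privacy~\cite{KST26,AAC26}?
\item Our lower bound is for pure differential privacy. Does the same separation between the factors $2$ and $3$ hold under approximate differential privacy?
\end{enumerate}

\end{document}
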